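# Groups of diagram automorphisms and canonical bases for quantum Kac–Moody algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U_q^-$ be the negative half of the quantum group of an arbitrary Cartan datum, with canonical basis $B$. Let $G$ be a group of diagram automorphisms, not assumed admissible. If $G$ is a $p$-group, we show that the Brauer quotient of $U_q^-$ is the reduction modulo $p$ of the folded algebra $\underline U_q^-$, and that $B^G$ is carried onto its canonical basis $\underline B$. This gives a bijection $B^G\simeq\underline B$, with no ambiguity of sign, for every solvable $G$. The proof is elementary and does not assume that canonical bases exist. The isomorphism is then extended to the modified quantum group, to tensor products of highest and lowest weight modules, and to the canonical basis $\dot B$.

## Introduction

Let $X$ be a Cartan datum with a diagram automorphism $\sigma$, and let $\underline X$ be the folded datum. Denote by $B$ and $\underline B$ the canonical bases of the corresponding algebras $U_q^-$ and $\underline U_q^-$. For $X$ symmetric and $\sigma$ admissible, Lusztig [L2, 14.4.9] obtained a bijection $B^\sigma\simeq\underline B$ from the geometry of quivers. As a bijection of sets or crystals, it was extended to non-admissible automorphisms by Naito and Sagaki [NS], under the linking condition, and by Lusztig [L3] in finite type.

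Shoji and Zhou [SZ1, SZ2] discovered that this bijection comes from a ring homomorphism. When $\sigma$ has prime order $p$, they defined a quotient $V_q$ of the algebra of $\sigma$-invariants and identified it with $\underline U_q^-$ modulo $p$. They deduced the bijection up to sign, without geometry or crystal bases. In [SZ2], $X$ is simply laced of finite or affine type, and $\sigma$ is admissible of order $2$ or $3$.

Three later papers go further.

- Ma, Shoji and Zhou [MSZ1] treat admissible $\sigma$ in Kac–Moody type. They assume the existence of $B$, and for $\sigma$ of even order they obtain only signed bases.
- In [MSZ2] they treat non-admissible $\sigma$ in finite and affine type, again for signed bases. The cases $\underline X=A_1^{(1)},A_2^{(2)}$ are left open, and the rotation of the cyclic quiver is excluded.
- In [SZ3] the signs are settled in finite type. See also [T] for an elementary construction of $B$ in types $ADE$.

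Here we remove these restrictions and pass from one automorphism to a group. Let $X$ be any Cartan datum and $G$ any group of diagram automorphisms. The folded datum $\underline X$ is defined in 3.1. We prove the following.

1. If $G$ is a $p$-group, then $V_q$ is isomorphic to $\underline U_q^-$ modulo $p$. The isomorphism respects the coproduct, the bilinear form and the canonical bases (Theorem 3.4).
2. If $G$ is solvable, in particular if it is generated by one arbitrary automorphism, there is a canonical bijection $B^G\simeq\underline B$ compatible with Kashiwara operators and with $*$ (Theorem 3.10).
3. If $G$ is a $p$-group, the isomorphism extends to the whole modified quantum group and carries $\dot B^G$ onto $\dot{\underline B}$ (Theorem 4.2).

The proofs of the first two results use no perverse sheaves, no theorem on crystal bases and no PBW bases. To achieve this we first construct $B$, with its signs, in Section 2. The existence of $B$ is of course due to Lusztig and Kashiwara. The point of Section 2 is that it follows from a single induction which compares left and right multiplication. Only Section 4 quotes results from the general theory of canonical bases.

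The algebra $V_q$, and the idea of comparing bilinear forms on it, are taken from [SZ1, SZ2]. In the earlier papers a substantial computation is needed to verify the Serre relations in $V_q$. We avoid it by showing that both algebras are the quotient of one free algebra by the radical of one form. Only computations inside a single orbit then remain.

## 1. Preliminaries

**1.1.** Let $X=(I,(\ ,\ ))$ be a Cartan datum, with $I$ finite and root lattice $Q=\bigoplus_i\mathbb Z\alpha_i$. Put $Q_+=\sum_i\mathbb N\alpha_i$, and write $\operatorname{ht}$ for the height. Set

$$\langle h_i,\mu\rangle=2(\alpha_i,\mu)/(\alpha_i,\alpha_i),\qquad a_{ij}=\langle h_i,\alpha_j\rangle,\qquad q_i=q^{(\alpha_i,\alpha_i)/2}.$$

For a power $v$ of $q$, let $[n]_v=(v^n-v^{-n})/(v-v^{-1})$, with the usual factorials and binomial coefficients. Put $(n)_v=\prod_{t=1}^n(1-v^{2t})$.

Let $U=U_q^-$ be the $\mathbb Q(q)$-algebra on generators $f_i$, subject to the quantum Serre relations. We grade it by $Q_+$, with $|f_i|=\alpha_i$. Put $A=\mathbb Z[q,q^{-1}]$, and let ${}_AU$ be the $A$-subalgebra generated by the $f_i^{(n)}=f_i^n/[n]^!_{q_i}$. The bar involution and the anti-automorphism $*$ both fix the $f_i$.

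Give $U\otimes U$ the product $(x\otimes x')(y\otimes y')=q^{-(|x'|,|y|)}xy\otimes x'y'$. Let $r:U\to U\otimes U$ be the homomorphism with $r(f_i)=f_i\otimes1+1\otimes f_i$. There is a unique bilinear form with $(1,1)=1$ and

$$(f_i,f_j)=\frac{\delta_{ij}}{1-q_i^2},\qquad (x,yy')=(r(x),y\otimes y'),\qquad (xx',y)=(x\otimes x',r(y)).\tag{1.1.1}$$

It is symmetric and $*$-invariant, and distinct weight spaces are orthogonal [L2, Ch. 1]. The parameter $v$ of [L2] is our $q^{-1}$.

**1.2.** Define $e_i:U\to U$ by $e_i(f_j)=\delta_{ij}$ and $e_i(xy)=e_i(x)y+q^{-(\alpha_i,|x|)}xe_i(y)$. Put $e_i^*=*\circ e_i\circ *$. Then $e_i$ commutes with every $e_j^*$, and

$$(f_ix,y)=(1-q_i^2)^{-1}(x,e_iy),\qquad (xf_i,y)=(1-q_i^2)^{-1}(x,e_i^*y).\tag{1.2.1}$$

Let $K_i=\operatorname{Ker}e_i$. The relation $e_i(f_ix)=x+q_i^{-2}f_ie_i(x)$ has the following formal consequences ([K1, §3]; see [MSZ1, 1.8, 1.9]). Every $x\in U$ is uniquely $\sum_sf_i^{(s)}x_s$ with $x_s\in K_i$, and the $x_s$ lie in ${}_AU$ if $x$ does. Moreover

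$$(f_i^{(s)}x,f_i^{(t)}y)=\delta_{st}\,(x,y)/(s)_{q_i}\qquad(x,y\in K_i).\tag{1.2.2}$$

Write $P_i(x)=x_0$. Then

$${}_AU\cap f_i^sU=\bigoplus_{t\ge s}f_i^{(t)}P_i({}_AU)=\sum_{t\ge s}f_i^{(t)}\,{}_AU.\tag{1.2.3}$$

Exchanging left and right gives $K_i^*$, $P_i^*$ and the *mirror* of each statement.

**1.3.** Let $A_0$ be the ring of rational functions regular at $q=0$. A family $C$ is *almost orthonormal* if $(c,c')\in\delta_{cc'}+qA_0$. Such a family is linearly independent. Inverting the Gram matrix gives the following, over any field of constants.

(1.3.1) If $C'\subset C$ is finite and $c\in C\setminus C'$, the component of $c$ orthogonal to the span of $C'$ lies in $c+\sum_{c'\in C'}qA_0c'$.

Over $\mathbb Q(q)$, write $x\approx y$ if $(x-y,x-y)\in qA_0$. Suppose a subspace $W$ has an almost orthonormal basis. For $0\ne x\in W$, the lowest coefficient of $(x,x)$ is a nonzero sum of squares, hence positive. So $(x,x)$ lies in $A_0$ (resp. $qA_0$) exactly when all coordinates of $x$ do. In particular, $\approx$ is an equivalence relation on $W$ and is preserved by orthogonal projections. With (1.2.2), this gives:

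(1.3.2) If $U_\mu$ has an almost orthonormal basis and $x\approx y$ in $U_\mu$, then $f_i^{(s)}P_i(x)\approx f_i^{(s)}P_i(y)$.

We shall often use that a bar-invariant element of $A\cap qA_0$ is zero.

**1.4.** For $k\ne i$, the Serre relation gives $f_kf_i^N\in f_i^{N+a_{ik}}U$ whenever $N\ge -a_{ik}$. Hence, for each $x\in U$,

$$xf_i^N\in f_iU\qquad(N\gg0).\tag{1.4.1}$$

Fix $i,j\in I$, possibly equal. For homogeneous $x$, put $n(x)=-\langle h_i,|x|\rangle$ if $i=j$, and $n(x)=\infty$ if $i\ne j$. For homogeneous $u\in K_i\cap K_j^*$, define

$$z_{s,c}(u)=f_i^{(s)}P_i(uf_j^{(c)}),\qquad z^*_{a,k}(u)=P_j^*(f_i^{(a)}u)f_j^{(k)}.$$

**Lemma 1.5.** *Let $u,u'\in K_i\cap K_j^*$ be nonzero and homogeneous, and put $n=n(u)$.*

*(i) We have $n\ge0$, and $z_{s,c}(u)=0$ for $c>n$. For each $m$, the $z_{s,c}(u)$ with $s+c=m$ span the same space as the $f_i^suf_j^c$ with $s+c=m$.*

*(ii) The element $z_{0,c}(u)$ is orthogonal to $f_iU+Uf_j^{c+1}$. The product $(z_{s,c}(u),z_{s',c'}(u'))$ vanishes unless $(s,c)=(s',c')$. In that case it lies in $(1+qA_0)(u,u')$, provided $c\le n$.*

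*(iii) Suppose $(u,u)\in1+qA_0$. If $s+c=a+k=m$ and $a+c=\min(m,n)$, then $z_{s,c}(u)\approx z^*_{a,k}(u)$.*

*Proof.* If $i\ne j$, then $z_{s,c}(u)=z^*_{s,c}(u)=f_i^{(s)}uf_j^{(c)}$, and everything follows from 1.2. So let $i=j$. We drop the index $i$, and put $v=q_i$ and $y_c=P(uf^{(c)})$.

(i) The element $y_cf-v^{n-2c}fy_c$ is killed by $e$, and is congruent to $[c+1]uf^{(c+1)}$ modulo $fU$. Therefore

$$y_cf=[c+1]y_{c+1}+v^{n-2c}fy_c.\tag{1.5.1}$$

This proves the assertion about spans. We claim that

$$e^*y_c=\kappa_cy_{c-1},\qquad \kappa_c=v^{1-c}(1-v^{2(n-c+1)}),\tag{1.5.2}$$

where $y_{-1}=0$. Indeed, $e^*y_{c+1}$ is killed by $e$. So applying $P\circ e^*$ to (1.5.1) shows inductively that $e^*y_{c+1}=\kappa_{c+1}y_c$, where

$$[c+1]\kappa_{c+1}=1-v^{2(n-2c)}+v^{-2}[c]\kappa_c.$$

The stated values solve this recursion. By (1.4.1) there is a largest $c$ with $y_c\ne0$. For this $c$ we have $\kappa_{c+1}=0$, that is, $c=n$.

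(ii) Both $e$ and $(e^*)^{c+1}$ kill $y_c$. Hence $y_c$ is orthogonal to $fU+Uf^{c+1}$, which contains $z_{0,c'}(u')$ for $c'>c$. By (1.2.1) and (1.5.2),

$$(y_c,z_{0,c}(u'))=(y_c,u'f^{(c)})=(u,u')\prod_{t=1}^c\frac{1-v^{2(n-t+1)}}{1-v^{2t}}.$$

Now apply (1.2.2).

(iii) Fix $a\le n$. By (i) and its mirror, we can write

$$z^*_{a,k}(u)=\sum_{c=0}^{\min(a+k,n)}\gamma_{k,c}\,z_{a+k-c,c}(u).$$

Put $\gamma_{k,c}=0$ outside this range. By (ii) and its mirror, $\gamma_{k,c}\in A_0$ and $\sum_c\gamma_{k,c}(0)^2=1$. It therefore suffices to prove that $\gamma_{k,c}(0)=1$ for $c=\min(k,n-a)$. The other coefficients then vanish at $q=0$.

For $k=0$ this holds because $(z^*_{a,0}(u),f^{(a)}u)=(z^*_{a,0}(u),z^*_{a,0}(u))$. For $k\ge1$, multiply $z^*_{a,k-1}(u)$ on the right by $f$ and use (1.5.1). This gives

$$\gamma_{k,c}=\frac{[c]}{[k]}\,\gamma_{k-1,c-1}+v^{n-2c}\frac{[a+k-c]}{[k]}\,\gamma_{k-1,c}.$$

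Recall that $[t]\in v^{1-t}(1+qA_0)$ for $t\ge1$. If $k\le n-a$, take $c=k$. The first multiplier is $1$, the second lies in $v^{n-a-k}A_0\subset A_0$, and $\gamma_{k-1,k}(0)=0$ by induction. If $k>n-a$, take $c=n-a$. The first multiplier lies in $qA_0$, and the second in $1+qA_0$. In both cases induction gives $\gamma_{k,c}(0)=1$. ∎

The next lemma is an integral counterpart of the vanishing in (i).

**Lemma 1.6.** *If $d=\langle h_i,\nu\rangle>0$, then ${}_AU_\nu\subset f_iU+\sum_{k\ge d}{}_AUf_i^{(k)}$.*

*Proof.* Put $v=q_i$, $F(x)=xf_i$ and $E(x)=\bigl(e_i(x)-\overline{e_i(\bar x)}\bigr)/(v-v^{-1})$. Then $E(1)=0$ and

$$E(xf_k)=E(x)f_k+\delta_{ik}\,[-\langle h_i,|x|\rangle]_v\,x.$$

So $U$ is a $U_v(\mathfrak{sl}_2)$-module in which $U_\mu$ has weight $-\langle h_i,\mu\rangle$. The commutation formula for $E^{(a)}F^{(b)}$ [L2, 3.1.9] shows, by induction on the length of a monomial, that each $E^{(a)}$ preserves ${}_AU$. Since $E(f_i)=0$, the subspace $f_iU$ is a submodule. The quotient $M=U/f_iU$ is integrable by (1.4.1). Let ${}_AM$ be the image of ${}_AU$.

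On an integrable module there are mutually inverse operators $T',T''$ which exchange the weights $\pm d$. On each weight space they are $A$-linear combinations of products of divided powers of $E$ and $F$ [L2, 5.2.1, 5.2.3]. Thus each element of ${}_AM$ of weight $-d$ equals $T'(y)$ for some $y\in{}_AM$ of weight $d$. After reordering the divided powers, $T'(y)\in\sum_{k\ge d}A\,F^{(k)}E^{(k-d)}y$. ∎

## 2. Canonical basis for $U_q^-$

**2.1.** Consider the following conditions on a set $B$ of homogeneous elements.

(B1) $B$ is an almost orthonormal $A$-basis of ${}_AU$. It contains $1$, and its elements are bar-invariant.

(B2) For $i\in I$, $s\ge1$ and $b\in B\setminus f_iU$, there is $\tau_{i,s}b\in B$ with $\tau_{i,s}b\equiv f_i^{(s)}b \pmod{f_i^{s+1}U}$.

We put $\tau_{i,0}b=b$. The mirror of (B2) is denoted (B2\*), and its operators are denoted $\tau^*_{i,s}$.

For a prime $p$, put $A'=\mathbb F_p[q,q^{-1}]$ and ${}_{A'}U=A'\otimes_A{}_AU$. On ${}_AU$ the form takes values in $A[(1-q^{2m})^{-1}:m\ge1]$, so it can be reduced modulo $p$. The decompositions of 1.2 can be reduced as well. Thus (B1) and (B2) make sense for subsets of ${}_{A'}U$, with $\mathbb F_p(q)\otimes{}_{A'}U$ in place of $U$.

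**Theorem 2.2.** *There is a unique set $B$ satisfying (B1) and (B2). It is stable under $*$ and under all diagram automorphisms. Its image in ${}_{A'}U$ is the only subset of ${}_{A'}U$ satisfying (B1) and (B2).*

**Remark 2.3.** Lusztig's canonical basis satisfies (B1) and (B2) by [L2, 14.2–14.4], so it equals $B$. We use this only in Section 4. The plan of building a basis in each $f_iU$ and then gluing is that of [K1, §7], where it rests on the grand loop argument. Lemma 1.5(iii) reflects the known relation between the two crystal structures on $B(\infty)$ [K2]. Here that lemma and Lemma 1.6 replace the grand loop.

**Lemma 2.4.** *Suppose $B$ satisfies (B1) and (B2) in heights less than $N$. Then the following hold in those heights, over $A$ or over $A'$.*

*(i) The $\tau_{i,t}b$ with $t\ge s$ and $b\in B\setminus f_iU$ are distinct and form a basis of $f_i^sU$. Every element of $B\setminus\{1\}$ lies in some $f_iU$.*

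*(ii) The difference $\tau_{i,s}b-f_i^{(s)}P_i(b)$ is a $qA_0$-combination of the $\tau_{i,t}b'$ with $t>s$. It is also a $qA_0$-combination of the $f_i^{(t)}P_i(b')$ with $t>s$.*

*Proof.* (i) We argue by induction on the height. In smaller heights, $B\setminus f_iU$ gives a basis of $U/f_iU$. Multiplication by $f_i^{(t)}$ identifies this quotient with $f_i^tU/f_i^{t+1}U$. This proves the first assertion for $s\ge1$, and the case $s=0$ follows. The second assertion holds because $U_\mu\subset\sum_if_iU$ for $\mu\neq0$.

(ii) The element $f_i^{(s)}P_i(b)$ is the component of $\tau_{i,s}b$ orthogonal to $f_i^{s+1}U$. So (1.3.1) gives the first assertion. Inverting a unitriangular matrix gives the second. ∎

We write $\varepsilon_i(b)$ for the largest $s$ with $b\in f_i^sU$. Thus $\varepsilon_i(\tau_{i,s}b)=s$.

**2.5.** We first prove uniqueness, over $A$ or $A'$. Let $B$ and $B'$ satisfy (B1) and (B2), and suppose they agree in heights less than $N$, where $N\ge1$. An element of $B'$ of height $N$ has the form $\tau'_{i,s}b$ with $s\ge1$ and $b\in B$. By Lemma 2.4(ii), $\tau'_{i,s}b-\tau_{i,s}b$ is a $qA_0$-combination of the $f_i^{(t)}P_i(b')$ with $t>s$, hence of elements of $B$. Its coefficients in $B$ are bar-invariant Laurent polynomials, so they vanish. Thus $B'=B$.

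It remains to construct a set satisfying (B1), (B2) and (B2\*). The stability assertions then follow from uniqueness.

**2.6.** Put $B_0=\{1\}$. Suppose $B$ has been constructed, with all three properties, in heights less than $N$. Fix $\nu$ of height $N$.

By 1.2 and Lemma 2.4, the elements

$$f_i^{(s)}P_i(b)\qquad(s\ge1,\ b\in B_{\nu-s\alpha_i}\setminus f_iU)$$

form an almost orthonormal $A$-basis of ${}_AU_\nu\cap f_iU$. Modulo $f_i^{s+1}U$, such an element equals the bar-invariant element $f_i^{(s)}b$. So the bar involution is unitriangular in this basis. The standard triangularity lemma [L2, 24.2.1] gives bar-invariant elements

$$\tau_{i,s}b\in f_i^{(s)}P_i(b)+\sum_{t>s}\sum_{b'}q\mathbb Z[q]\,f_i^{(t)}P_i(b').$$

They form an almost orthonormal $A$-basis $\mathcal L_i$ of ${}_AU_\nu\cap f_iU$. The mirror construction gives a basis $\mathcal R_j$ of ${}_AU_\nu\cap Uf_j$.

**2.7.** We compare $\mathcal L_i$ with $\mathcal R_j$ for fixed $i,j$. Let $B^\circ$ be the set of $b\in B$ of height less than $N$ which lie in neither $f_iU$ nor $Uf_j$. Put

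$$W_c=f_iU+Uf_j^{c+1}.$$

In heights less than $N$, this space is spanned by the elements of $B$ lying in $f_iU$ or in $Uf_j^{c+1}$.

For $b\in B^\circ$, let $u_b$ be the component of $b$ orthogonal to $W_0$. In heights less than $N$ the form is nondegenerate. So in those heights $W_0^\perp=K_i\cap K_j^*$, and the $u_b$ form an almost orthonormal basis of this complement to $W_0$. By induction on the height, the elements $f_i^su_bf_j^c$ span $U$ in heights less than $N$. Those of weight $\nu$ therefore span $W_0\cap U_\nu$. By Lemma 1.5,

$$Z=\{z_{s,c}(u_b)\text{ of weight }\nu\ :\ b\in B^\circ,\ c\le n(b)\}$$

is an almost orthonormal basis of $W_0\cap U_\nu$. This space contains $\mathcal L_i$ and $\mathcal R_j$. Next we show:

(2.7.1) In heights less than $N$, the set $B\setminus f_iU$ consists of the $\tau^*_{j,c}b$ with $b\in B^\circ$ and $0\le c\le n(b)$. For these elements, $\tau^*_{j,c}b\approx z_{0,c}(u_b)$.

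Each element of $B$ is uniquely $b'=\tau^*_{j,c}b$ with $b\notin Uf_j$. Since $b'\notin Uf_j^{c+1}$, we have $b'\in f_iU$ if and only if $b'\in W_c$. Now $b'\equiv bf_j^{(c)}$ modulo $W_c$. If $b\in f_iU$, then $b'\in W_c$. Otherwise $b\in B^\circ$, and

$$bf_j^{(c)}\equiv z_{0,c}(u_b)\pmod{W_c}.\tag{2.7.2}$$

By Lemma 1.5, $z_{0,c}(u_b)$ is then the component of $b'$ orthogonal to $W_c$, and it is nonzero exactly when $c\le n(b)$. Together with (1.3.1), this proves (2.7.1).

By (2.7.1), (1.3.2) and their mirrors, the elements of $\mathcal L_i$ and of $\mathcal R_j$ are, respectively,

$$\begin{aligned}\tau_{i,s}\tau^*_{j,c}b&\approx z_{s,c}(u_b)&&(b\in B^\circ,\ s\ge1,\ c\le n(b)),\\ \tau^*_{j,k}\tau_{i,a}b&\approx z^*_{a,k}(u_b)&&(b\in B^\circ,\ k\ge1,\ a\le n(b)).\end{aligned}\tag{2.7.3}$$

By Lemma 1.5(iii), each of them is $\approx$ to a member of $Z$. So for $x\in\mathcal L_i$ and $y\in\mathcal R_j$, either $(x,y)\in qA_0$ or $x\approx y$.

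**Lemma 2.8.** *If $x\in\mathcal L_i$, $y\in\mathcal R_j$ and $x\approx y$, then $x=y$.*

*Proof.* Let $D$ be the family of elements $bf_j^{(c)}$ of weight $\nu$ with $b\in B^\circ$ and $1\le c\le n(b)$. Let $M$ be the $A$-span of $\mathcal L_i$ and $D$. We show, by descending induction on $c\ge1$, that $bf_j^{(c)}\in M$ for every $b\in B_{\nu-c\alpha_j}$.

- If $b\in f_iU$, the element lies in the $A$-span of $\mathcal L_i$.
- If $b\in Uf_j$, use the mirror of (1.2.3) and induction.
- If $b\in B^\circ$ and $c\le n(b)$, the element belongs to $D$.
- If $b\in B^\circ$ and $c>n(b)$, then $i=j$ and $\langle h_i,\nu\rangle=2c-n(b)>c$. Use Lemma 1.6 and induction.

Hence $y\in M$.

Consider an element $w=w_0+\sum\gamma_{b,c}\,bf_j^{(c)}$, where $w_0\in f_iU\cap U_\nu$ and the sum runs over $D$. Let $c$ be minimal such that some $\gamma_{b,c}\ne0$. By (2.7.2), $w-\sum_b\gamma_{b,c}z_{0,c}(u_b)$ lies in $W_c$. By Lemma 1.5(ii), $\gamma_{b,c}$ is therefore the coordinate of $w$ along $z_{0,c}(u_b)$ in the basis $Z$. In particular, $\mathcal L_i$ and $D$ together form a basis of $M$. This basis consists of bar-invariant elements.

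Now take $w=x-y$. Its coefficients in this basis are bar-invariant elements of $A$, while its coordinates in $Z$ lie in $qA_0$. So no minimal $c$ exists, and $w$ lies in the span of $\mathcal L_i$. Since $\mathcal L_i$ is almost orthonormal, the remaining coefficients also lie in $qA_0$. Hence $w=0$. ∎

**2.9.** We show that every $x=\tau_{i,s}b'\in\mathcal L_i$ belongs to some $\mathcal R_j$. If $b'=1$, then $x=f_i^{(s)}\in\mathcal R_i$. Otherwise choose $j$ with $b'\in Uf_j$. By (2.7.1), $b'=\tau^*_{j,c}b$ with $1\le c\le n(b)$. Put

$$m=s+c,\qquad a=\min(m,n(b))-c,\qquad k=m-a.$$

Then $0\le a\le n(b)$ and $k\ge c\ge1$. By (2.7.3) and Lemmas 1.5(iii) and 2.8, $x=\tau^*_{j,k}\tau_{i,a}b\in\mathcal R_j$.

The mirror statement holds too, so we may define

$$B_\nu=\bigcup_i\mathcal L_i=\bigcup_j\mathcal R_j.$$

Given two elements of $B_\nu$, place the first in some $\mathcal L_i$ and the second in some $\mathcal R_j$. Then 2.7 and Lemma 2.8 show that $B_\nu$ is almost orthonormal. It spans ${}_AU_\nu=\sum_i({}_AU_\nu\cap f_iU)$ over $A$. So (B1) holds, and (B2) and (B2\*) hold by construction. This completes the proof of Theorem 2.2.

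## 3. The algebra $V_q$

**3.1.** Let $G$ be a group of permutations of $I$ preserving the form. For an orbit $\eta$ and $i\in\eta$, put $\beta_\eta=\sum_{j\in\eta}\alpha_j$ and $c_\eta=\langle h_i,\beta_\eta\rangle$. There are three types of orbit.

- (a) $c_\eta=2$. No two vertices of $\eta$ are joined.
- (b) $c_\eta=1$. The diagram of $\eta$ is a disjoint union of pairs $\{i,i'\}$ of type $A_2$.
- (c) $c_\eta\le0$. Equivalently, $(\beta_\eta,\beta_\eta)\le0$.

The action is admissible when all orbits have type (a).

Let $\underline I$ be the set of orbits of type (a) or (b). For $\eta\in\underline I$, put $\alpha_\eta=(2/c_\eta)\beta_\eta$ and $\ell_\eta=\operatorname{ht}\alpha_\eta$. Restrict the form to the span of the $\alpha_\eta$. For $i\in\eta$ and $\mu\in Q^G$ we have $(\alpha_\eta,\mu)=\ell_\eta(\alpha_i,\mu)$ and $\langle h_i,\alpha_\eta\rangle=2$. Hence

$$q_\eta=q_i^{\ell_\eta},\qquad\langle h_\eta,\mu\rangle=\langle h_i,\mu\rangle.\tag{3.1.1}$$

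So $\underline X=(\underline I,(\ ,\ ))$ is a Cartan datum. For cyclic $G$ it corresponds to the orbit Lie algebra of [FRS], where orbits of type (c) are also discarded. Objects attached to $\underline X$ are underlined.

**3.2.** Let $\{i,i'\}$ be of type $A_2$. An elementary computation ([L1, 3.4], [MSZ2, 2.1]) shows that the monomials

$$m_{a,c}=f_i^{(a)}f_{i'}^{(t)}f_i^{(c)}=f_{i'}^{(c)}f_i^{(t)}f_{i'}^{(a)}\qquad(a+c=t)$$

form a basis of $U_{t(\alpha_i+\alpha_{i'})}$. For $\eta\in\underline I$ we can thus define a $G$-invariant element of weight $a\alpha_\eta$ by

$$\tilde f_\eta^{(a)}=\prod_{i\in\eta}f_i^{(a)}\ \text{ in type (a)},\qquad \tilde f_\eta^{(a)}=\prod_{\{i,i'\}}f_i^{(a)}f_{i'}^{(2a)}f_i^{(a)}\ \text{ in type (b)}.$$

**3.3.** Suppose $G$ is a $p$-group. Let $M$ be an $A$-module with a basis $C$ permuted by $G$. Its *Brauer quotient* [Br] is

$$M(G)=M^G\Big/\Bigl(pM^G+\sum_{H\subsetneq G}\operatorname{Tr}_H^GM^H\Bigr),\qquad \operatorname{Tr}_H^Gx=\sum_{g\in G/H}gx.$$

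The denominator is spanned by $pM^G$ and the sums over nontrivial orbits in $C$. So if $\pi:M^G\to M(G)$ is the projection, then $\pi(C^G)$ is an $A'$-basis of $M(G)$.

Let $R$ be the localization of $A$ at $pA$. Its residue field is $\mathbb F_p(q)$. For a finitely supported invariant function $\gamma$ on a $G$-set $C$, with values in $R$, we have

$$\sum_{c\in C}\gamma(c)\equiv\sum_{c\in C^G}\gamma(c)\pmod p.\tag{3.3.1}$$

An equivariant linear or bilinear map induces a map of Brauer quotients: restrict its matrix to the fixed basis vectors and reduce modulo $p$. By (3.3.1), this operation respects $\pi$, composition and tensor products.

Put $V_q=({}_AU)(G)$. For cyclic $G$ this is the algebra of [SZ2, MSZ1]. It inherits a product, the bar involution, $*$, a homomorphism $r$ to its twisted tensor square, and an $\mathbb F_p(q)$-valued form. The last two identities of (1.1.1) remain true. The basis $\pi(B^G)$ is bar-invariant and almost orthonormal. Put $g_\eta^{(a)}=\pi(\tilde f_\eta^{(a)})$ and $g_\eta=g_\eta^{(1)}$.

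**Theorem 3.4.** *Let $X$ be any Cartan datum, and $G$ any $p$-group of diagram automorphisms.*

*(i) There is an isomorphism of $A'$-algebras $\Phi:{}_{A'}\underline U\to V_q$ with $\Phi(\underline f_\eta^{(a)})=g_\eta^{(a)}$. It preserves $r$, the bilinear form, the bar involution and $*$.*

*(ii) There is a bijection $\phi:B^G\to\underline B$ such that $\Phi(\phi(b))=\pi(b)$ for all $b\in B^G$.*

**Remark 3.5.** The theorem includes the non-admissible foldings $A_2^{(1)}\to A_2^{(2)}$, $A_3^{(1)}\to A_1^{(1)}$ and $D_5^{(1)}\to A_1^{(1)}$, which were left open in [MSZ2]. For the rotation of a cyclic quiver the single orbit has type (c), so the folded datum is empty. This accounts for the exception found in [MSZ2, Remark 1.9].

The proof occupies 3.6–3.9. For $J\subset I$, let $U_J$ be the subalgebra generated by the $f_i$ with $i\in J$. Put $B_J=B\cap U_J$ and ${}^JB=B\setminus\bigcup_{i\in J}f_iU$. The following lemma lifts the familiar parabolic decomposition of $B(\infty)$ to the basis.

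**Lemma 3.6.** *There is a bijection $B_J\times{}^JB\to B$, $(x,b)\mapsto x\circ b$. It is equivariant for diagram automorphisms preserving $J$, and has the following properties.*

*(i) $1\circ b=b$. For $i\in J$ we have $\varepsilon_i(x\circ b)=\varepsilon_i(x)$. If this number is $0$, then $\tau_{i,s}(x\circ b)=(\tau_{i,s}x)\circ b$.*

*(ii) $xb\in x\circ b+\sum A\,(x'\circ b')$, where the sum is over pairs with $\operatorname{ht}x'>\operatorname{ht}x$.*

*Proof.* For $b\in{}^JB$, let $u_b$ be its component orthogonal to $\sum_{i\in J}f_iU$. Then $u_b\approx b$, and $e_iu_b=0$ for $i\in J$. For $x,x'\in U_J$ and $i\in J$, it follows that $e_i(xu_b)=e_i(x)u_b$. Hence

$$P_i(xu_b)=P_i(x)u_b,\qquad(xu_b,x'u_{b'})=(x,x')(u_b,u_{b'}).$$

So the family $\{xu_b\}$, indexed by $B_J\times{}^JB$, is almost orthonormal. The family $\{xb\}$ spans ${}_AU$ over $A$, by (1.2.3) and induction on the height. Counting in each weight shows that both families are bases.

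Suppose $y\in B$ and $y\approx xu_b$, and let $i\in J$. Then $P_i(y)\approx P_i(x)u_b$. Thus $y\in f_iU$ if and only if $x\in f_iU$. If neither holds, Lemma 2.4(ii) and (1.3.2) give

$$\tau_{i,s}y\approx f_i^{(s)}P_i(x)u_b\approx(\tau_{i,s}x)u_b.$$

By induction on the height, every $y\in B$ is $\approx$ to some $xu_b$. The resulting map $y\mapsto(x,b)$ is injective, hence bijective by counting. Its inverse defines $x\circ b$. Equivariance and (i) follow.

For (ii), write $x\circ b=\sum\gamma_{x',b'}\,x'b'$. The coefficients are bar-invariant elements of $A$. Let $d$ be the least height of an $x'$ that occurs. Each difference $x'b'-x'u_{b'}$ is a combination of elements $x''u_{b''}$ with $\operatorname{ht}x''>\operatorname{ht}x'$. So for $\operatorname{ht}x'=d$, the coefficient $\gamma_{x',b'}$ is also the coordinate of $x\circ b$ along $x'u_{b'}$. It therefore lies in $\delta_{xx'}\delta_{bb'}+qA_0$, and hence equals $\delta_{xx'}\delta_{bb'}$. Thus the transition matrix is unitriangular, and its inverse gives (ii). ∎

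**Lemma 3.7.** *Let $G$ be arbitrary and $\eta\in\underline I$. Then $B_\eta^G=\{\tilde f_\eta^{(a)}:a\ge0\}$, and $\varepsilon_i(\tilde f_\eta^{(a)})=a$ for $i\in\eta$.*

*Proof.* Products of canonical basis elements of the connected components of $\eta$ satisfy (B1) and (B2) for $U_\eta$. So they form $B_\eta$. This settles type (a).

In type (b), put $v=q_i$ and $t=a+c$. From (1.1.1) and $r(f_i^{(a)})=\sum_sv^{-s(a-s)}f_i^{(a-s)}\otimes f_i^{(s)}$, we get

$$(m_{a,c},m_{a,c})=\frac1{(a)_v(t)_v(c)_v}\sum_{s\ge0}v^{ts}{a\brack s}_v{c\brack s}_v.\tag{3.7.1}$$

Here $s$ counts the letters $f_i$ that cross the middle factor in each direction. The exponent arises as $-s(a-s)-s(c-s)+2ts-2s^2=ts$.

The $s$-th term has order $2s^2$ in $v$. Thus $m_{a,c}$ is integral and bar-invariant, with norm in $1+qA_0$. By 1.3, it lies in $\pm B$. Take $j=i$ in 1.4. Then $m_{a,c}\equiv z_{a,c}(f_{i'}^{(t)})$ modulo $f_i^{a+1}U$, so the inner product of these two elements lies in $1+qA_0$. By 2.7, $z_{a,c}(f_{i'}^{(t)})$ is $\approx$ to an element of $B$. Hence $m_{a,c}\in B$, and $\varepsilon_i(m_{a,c})=a$.

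A fixed element of $B_\eta$ has weight $t\beta_\eta$ for some $t$. So it is a product of monomials $m_{a,c}$, one for each pair. An element of $G$ sending $i$ to $i'$ exchanges $i$ and $i'$, and turns $m_{a,c}$ into $m_{c,a}$. Therefore $a=c=t/2$ in every factor. ∎

**Proposition 3.8.** *Let $G$ be a $p$-group, and $\eta$ an orbit.*

*(i) If $\eta$ has type (c), then $B_\eta^G=\{1\}$.*

*(ii) If $\eta\in\underline I$, then*

$$r(g_\eta)=g_\eta\otimes1+1\otimes g_\eta,\qquad(g_\eta,g_\eta)=(1-q_\eta^2)^{-1},\qquad g_\eta^a=[a]^!_{q_\eta}\,g_\eta^{(a)}.$$

*Proof.* (i) We use a form of the usual Casimir argument. For $\nu=\sum\nu_i\alpha_i$, put $2N(\nu)=(\nu,\nu)-\sum\nu_i(\alpha_i,\alpha_i)$. Define the antipode on $U_\nu$ by

$$S(x)=(-1)^{\operatorname{ht}\nu}q^{-N(\nu)}x^*.$$

Then $S(xy)=q^{-(|x|,|y|)}S(y)S(x)$. For $x$ of nonzero weight with $r(x)=\sum x_1\otimes x_2$, we have $\sum S(x_1)x_2=0$. Indeed, for $x=f_iy$ this sum equals

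$$\sum q^{-(\alpha_i,|y_1|)}S(y_1)\bigl(S(f_i)+f_i\bigr)y_2=0.$$

Since $S$ is equivariant, the identity also holds in $V_q$.

Suppose $b\in B_\eta^G\setminus\{1\}$ has minimal height, and let $\nu=t\beta_\eta$ be its weight. By minimality, $r(\pi b)=\pi b\otimes1+1\otimes\pi b$. Hence $S(\pi b)=-\pi b$. Applying $S$ again gives $q^{-2N(\nu)}=1$. But $(\nu,\nu)\le0$ forces $N(\nu)<0$, a contradiction.

(ii) By Lemma 3.7, $B_\eta^G$ has no element of height strictly between $0$ and $\ell_\eta$. This gives the first formula.

Put $v=q_i$ and $\ell=\ell_\eta$. In type (b), $|\eta|$ is even, so $p=2$. Thus $\ell$ is a power of $p$ in both types, and $\gamma(v)^\ell=\gamma(q_\eta)$ for every $\gamma\in\mathbb F_p(v)$. In type (a), the remaining formulas follow from

$$(\tilde f_\eta^{(1)},\tilde f_\eta^{(1)})=(1-v^2)^{-\ell},\qquad(\tilde f_\eta^{(1)})^a=([a]^!_v)^\ell\,\tilde f_\eta^{(a)}.$$

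In type (b), the $q$-binomial theorem gives, modulo $2$,

$$\sum_sv^{2as}{a\brack s}_v^2\equiv\Bigl(\sum_sv^{as}{a\brack s}_v\Bigr)^2=\prod_{t=1}^a(1+v^{2t-1})^2\equiv\frac{(2a)_v}{(a)_{v^2}}.$$

By (3.7.1), $(m_{a,a},m_{a,a})\equiv(a)_v^{-4}$. There are $\ell/4$ pairs, so

$$(g_\eta^{(a)},g_\eta^{(a)})=(a)_v^{-\ell}=1/(a)_{q_\eta}.$$

The case $a=1$ is the second formula. The first two formulas determine $(g_\eta^a,g_\eta^a)$ exactly as for a generator $f_i$. Its value is $([a]^!_{q_\eta})^2/(a)_{q_\eta}$. By Lemma 3.7, $g_\eta^a=\gamma g_\eta^{(a)}$ for some $\gamma\in A'$. Thus $\gamma^2=([a]^!_{q_\eta})^2$, and $\gamma=[a]^!_{q_\eta}$ because $p=2$. ∎

For $X=A_2$, the last formula was obtained by a different computation in [MSZ2, Prop. 2.4].

**3.9.** For any $G$, any $\eta\in\underline I$ and $b\in({}^\eta B)^G$, put

$$\tilde\tau_{\eta,a}b=\tilde f_\eta^{(a)}\circ b.$$

By Lemma 3.6(i), $\tilde\tau_{\eta,a}$ is a composite of operators $\tau_{i,s}$ with $i\in\eta$, independent of $b$. In type (a) it is $\prod_{i\in\eta}\tau_{i,a}$, the power of the Kashiwara operator used in [SZ2]. By Lemmas 3.6 and 3.7, each element of $B^G$ is uniquely of the form $\tilde\tau_{\eta,a}b$, and $\varepsilon_i(\tilde\tau_{\eta,a}b)=a$ for $i\in\eta$.

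We now prove Theorem 3.4. Apply $\pi$ to Lemma 3.6(ii) and invert the resulting unitriangular matrix. We find that the $g_\eta^{(a)}\pi(b)$ form a basis of $V_q$, and that

$$\pi(\tilde\tau_{\eta,a}b)\in g_\eta^{(a)}\pi(b)+\sum_{a'>a}\sum_{b'}A'\,g_\eta^{(a')}\pi(b').\tag{3.9.1}$$

Let $y\in B^G\setminus\{1\}$. Then $\varepsilon_i(y)>0$ for some $i$. By Lemma 3.6 and Proposition 3.8(i), the orbit $\eta$ of $i$ belongs to $\underline I$. So $y=\tilde\tau_{\eta,a}b$ with $a\ge1$. By (3.9.1) and induction on the height, the $g_\eta^{(a)}$ generate $V_q$ over $A'$.

Let $\mathcal F$ be the free $\mathbb F_p(q)$-algebra on symbols $\theta_\eta$, $\eta\in\underline I$, with $r$ defined as in 1.1. There are surjections

$$\mathcal F\to\mathbb F_p(q)\otimes{}_{A'}\underline U,\quad\theta_\eta\mapsto\underline f_\eta,\qquad\qquad\mathcal F\to\mathbb F_p(q)\otimes V_q,\quad\theta_\eta\mapsto g_\eta.$$

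By Proposition 3.8(ii), both commute with $r$, and both pulled-back forms satisfy (1.1.1) for $\underline X$. Hence these two forms on $\mathcal F$ coincide. Each target has an almost orthonormal basis, so its form is nondegenerate. Both kernels therefore equal the radical of the form on $\mathcal F$.

We obtain an isomorphism $\Phi$ over $\mathbb F_p(q)$. It sends $\underline f_\eta^{(a)}$ to $g_\eta^{(a)}$, so it identifies the $A'$-forms. These generators are fixed by the bar involution and by $*$. This proves (i).

By (3.9.1), the elements of $\pi(B^G)$ outside $g_\eta(\mathbb F_p(q)\otimes V_q)$ are exactly the $\pi(b)$ with $b\in({}^\eta B)^G$. The same formula then shows that $\Phi^{-1}\pi(B^G)$ satisfies (B2). It satisfies (B1) by 3.3. By Theorem 2.2, it is the image of $\underline B$. This proves (ii). It also shows, for $i\in\eta\in\underline I$, that

$$\varepsilon_\eta(\phi b)=\varepsilon_i(b),\qquad\phi(\tilde\tau_{\eta,a}b)=\tau_{\eta,a}\phi(b)\ \text{ if }\varepsilon_i(b)=0.\tag{3.9.2}$$

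**Theorem 3.10.** *Let $X$ be any Cartan datum, and $G$ a solvable group of diagram automorphisms. There is a unique bijection $\phi:B^G\to\underline B$ satisfying $\phi(1)=1$ and (3.9.2). It preserves weights and commutes with $*$.*

*Proof.* Uniqueness holds because the operators $\tau_{\eta,a}$ generate $\underline B$ from $1$. For existence we use induction on $|G|$, the trivial group being clear.

Choose a nontrivial normal $p$-subgroup $H$, for some prime $p$. Let $X'$ be the folding of $X$ by $H$, with canonical basis $B'$. Theorem 3.4 gives a bijection $\phi_H:B^H\to B'$ which preserves weights and commutes with $*$. It is $G/H$-equivariant, since $\Phi$ is equivariant on generators.

Let $\eta$ be a $G$-orbit, and let $\eta'$ be the set of $H$-orbits $\zeta\subset\eta$. Then $c_\zeta\ge c_\eta$. If $c_\zeta>0$, then (3.1.1) gives $c_{\eta'}=2c_\eta/c_\zeta$. So $\eta$ survives the two successive foldings exactly when $c_\eta>0$, and then $\alpha_{\eta'}=\alpha_\eta$. Thus the folding of $X'$ by $G/H$ is $\underline X$. Let $\phi$ be the composite of $\phi_H:B^G\to(B')^{G/H}$ with the bijection given by induction.

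Only the second formula of (3.9.2) needs checking. Put $x=\tilde f_\eta^{(a)}$. By (3.9.2) for $H$, we can write $x=\tilde\tau_{\zeta_1,a_1}\cdots\tilde\tau_{\zeta_k,a_k}1$ with all $\zeta_t\in\eta'$. Lemma 3.6(i) gives $x\circ b=\tilde\tau_{\zeta_1,a_1}\cdots\tilde\tau_{\zeta_k,a_k}b$. Hence

$$\phi_H(x\circ b)=\tau_{\zeta_1,a_1}\cdots\tau_{\zeta_k,a_k}\phi_H(b)=\phi_H(x)\circ\phi_H(b).$$

The element $\phi_H(x)$ is fixed and has weight $a\alpha_{\eta'}$. By Lemma 3.7, it equals $\tilde f_{\eta'}^{(a)}$. So $\phi_H\tilde\tau_{\eta,a}=\tilde\tau_{\eta',a}\phi_H$, and induction finishes the proof. ∎

## 4. The correspondence for modified quantum groups

**4.1.** In this section $G$ is a $p$-group. Fix a weight lattice $\Lambda\supset Q$ on which the $h_i$ are linearly independent. Assume that $G$ acts on $\Lambda$, permuting the $\alpha_i$ and the $h_i$ according to its action on $I$. Then $\Lambda^G$, with $h_\eta=h_i|_{\Lambda^G}$ for $i\in\eta$, is a weight lattice for $\underline X$. The $h_\eta$ are independent because the equivariant surjection $\mathbb Q\otimes\Lambda\to\mathbb Q^I$ stays surjective on invariants.

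Let ${}_A\dot U$ be the integral modified quantum group, with idempotents $1_\lambda$. For $x\in U$, let $x^+$ and $x^-$ be obtained by replacing each $f_i$ by $E_i$ and by $F_i$, respectively. We quote the following results from [L2].

(4.1.1) The elements $b^-b'^+1_\lambda$, for $b,b'\in B$ and $\lambda\in\Lambda$, form an $A$-basis of ${}_A\dot U$ [L2, 23.2.2].

For dominant $\mu$, let $L(\mu)$ be the integral form of the integrable highest weight module, with generator $\xi_\mu$. Put $B(\mu)=\{b:\varepsilon_i(b^*)\le\langle h_i,\mu\rangle\text{ for all }i\}$. The vectors $b^-\xi_\mu$ with $b\in B(\mu)$ form a basis of $L(\mu)$, and the other $b^-\xi_\mu$ vanish. The lowest weight module ${}^\omega L(\lambda)$ has the analogous basis $b^+\xi_{-\lambda}$.

(4.1.2) Let $\{b^\vee\}$ be the basis dual to $B$, and put

$$\Theta=\sum_\nu\prod_i(-q_i)^{-\nu_i}\sum_{b\in B_\nu}b^-\otimes(b^\vee)^+.$$

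The semilinear map $\Psi(m\otimes m')=\Theta(\bar m\otimes\bar m')$ preserves ${}^\omega L(\lambda)\otimes L(\mu)$. Let $\mathscr L$ be the $\mathbb Z[q]$-span of the tensor product basis. For $b\in B(\lambda)$ and $b'\in B(\mu)$, there is a unique $\Psi$-fixed element

$$(b\diamond b')_{\lambda,\mu}\in b^+\xi_{-\lambda}\otimes b'^-\xi_\mu+q\mathscr L.$$

These elements form a $\mathbb Z[q]$-basis of $\mathscr L$ [L2, 4.1.2, 24.3].

(4.1.3) For $b,b'\in B$ and $\zeta\in\Lambda$, there is a unique $b\diamond_\zeta b'\in{}_A\dot U1_\zeta$ with the following property. It sends $\xi_{-\lambda}\otimes\xi_\mu$ to $(b\diamond b')_{\lambda,\mu}$ whenever $\mu-\lambda=\zeta$, $b\in B(\lambda)$ and $b'\in B(\mu)$. These elements form the canonical $A$-basis $\dot B$ of ${}_A\dot U$ [L2, 25.2.1].

By uniqueness, $G$ permutes $\dot B$ through its action on the triples $(b,\zeta,b')$. Put $\dot V_q=({}_A\dot U)(G)$. For $\lambda\in\Lambda^G$, the maps $x\mapsto x^\pm1_\lambda$ are equivariant, so they induce maps $V_q\to\dot V_q$.

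**Theorem 4.2.** *(i) The formula $\dot\Phi(x^-y^+1_\lambda)=\Phi(x)^-\Phi(y)^+1_\lambda$ defines an algebra isomorphism $\dot\Phi:{}_{A'}\dot{\underline U}\to\dot V_q$.*

*(ii) Let $M$ be a tensor product of modules $L(\mu)$ and ${}^\omega L(\lambda)$, with all $\lambda,\mu$ dominant and $G$-invariant. Let $\underline M$ be the corresponding module for $\underline X$. Then $\phi$ induces an isomorphism of modules $M(G)\simeq A'\otimes_A\underline M$.*

*(iii) For $b,b'\in B^G$ and $\zeta\in\Lambda^G$, we have $\dot\Phi(\phi b\diamond_\zeta\phi b')=\pi(b\diamond_\zeta b')$. Thus $\dot\Phi^{-1}\pi$ gives a bijection $\dot B^G\simeq\dot{\underline B}$.*

*Proof.* (i) By (4.1.1) and Theorem 3.4, $\dot\Phi$ is a linear isomorphism which is multiplicative on each half. Over $\mathbb F_p(q)$, any product can be put in the order $x^-y^+1_\lambda$ using only the commutators of the generators. So it suffices to prove

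$$(g_\eta^+g_{\eta'}^--g_{\eta'}^-g_\eta^+)1_\lambda=\delta_{\eta\eta'}\,[l]_{q_\eta}1_\lambda,\qquad l=\langle h_\eta,\lambda\rangle.\tag{4.2.1}$$

For $\eta\ne\eta'$ this holds because $E_i$ commutes with $F_j$ when $i\ne j$.

Let $\eta=\eta'$, and put $x=\tilde f_\eta^{(1)}$ and $v=q_i$. Then $(x^+x^--x^-x^+)1_\lambda$ is a combination of elements $b^-b'^+1_\lambda$ with $b,b'\in B_\eta$ of height less than $\ell_\eta$. By Lemma 3.7, the only fixed one is $1_\lambda$. Its coefficient $\gamma$ is determined by $x^+x^-\xi=\gamma\xi$, where $\xi$ generates the Verma module of highest weight $\lambda$. We claim that $\gamma=[l]_v^{\ell_\eta}$, which gives (4.2.1).

The claim is clear in type (a). For a pair $\{1,2\}$ of type $A_2$, we have

$$E_1F_1F_2^{(2)}F_1\xi=[l]_v\bigl(F_2^{(2)}F_1\xi+F_1F_2^{(2)}\xi\bigr).$$

Applying $E_1E_2^{(2)}$ gives

$$[l]_v^2\Bigl({l+1\brack2}_v+{l\brack2}_v\Bigr)\xi=[l]_v^4\,\xi.$$

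There are $\ell_\eta/4$ pairs, so the claim holds in type (b) as well.

(ii) A fixed basis element has $\varepsilon_i=0$ on orbits of type (c). Since $\phi$ commutes with $*$, (3.9.2) gives $\phi(B(\mu)^G)=\underline B(\mu)$. Hence $L(\mu)(G)$ and $A'\otimes\underline L(\mu)$ are quotients of the same Verma module by the same subspace. The lowest weight case is identical.

For tensor products, it suffices to compare the actions of $g_\eta^\pm$, since all the modules are free over $A'$. Let $x$ be as above. By [L2, 3.1.5], $\Delta(x^+)$ is the sum of $x^+\otimes1+\tilde K_{\alpha_\eta}\otimes x^+$ and an invariant $A$-combination of terms $b^+\tilde K_{|b'|}\otimes b'^+$. Here $b,b'\in B_\eta$ have heights strictly between $0$ and $\ell_\eta$. No such pair is fixed, so by (3.3.1) these terms contribute zero to the Brauer quotient. By (3.1.1), $\tilde K_{\alpha_\eta}$ acts on invariant weights as $\tilde K_\eta$ does for $\underline X$. So $g_\eta^+$ acts through the coproduct for $\underline X$. The same argument applies to $g_\eta^-$, and induction handles any number of factors.

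(iii) The Gram matrix of $B_\nu$ has determinant in $1+q\mathbb Z[[q]]$, so it is invertible over $R$. Let $\nu\in Q^G$. By 3.3 and Theorem 3.4, the fixed submatrix of the inverse reduces to the inverse Gram matrix of $\underline B_\nu$. Also $(-q_i)^{\ell_\eta}\equiv-q_\eta$ modulo $p$. Apply (3.3.1) to the matrix entries of $\Theta$ between fixed basis vectors. It follows that $\Psi$ induces $\underline\Psi$ on the Brauer quotient of ${}^\omega L(\lambda)\otimes L(\mu)$, for invariant dominant $\lambda,\mu$.

For fixed $b$ and $b'$, the element $(b\diamond b')_{\lambda,\mu}$ is $G$-invariant by uniqueness. The difference

$$\pi\bigl((b\diamond b')_{\lambda,\mu}\bigr)-(\phi b\diamond\phi b')_{\lambda,\mu}$$

is fixed by $\underline\Psi$. It is also a $q\mathbb F_p[q]$-combination of the $\underline\Psi$-fixed basis in (4.1.2). Hence it is zero.

Finally, expand $\dot\Phi^{-1}\pi(b\diamond_\zeta b')$ in the basis $\dot{\underline B}$. Only finitely many elements $c\diamond_\zeta c'$ occur. Choose $\lambda\in\Lambda^G$ with all $\langle h_i,\lambda\rangle$ large, and put $\mu=\lambda+\zeta$. By (4.1.3), these elements send $\xi_{-\lambda}\otimes\xi_\mu$ to distinct basis vectors. Their combination sends it to $(\phi b\diamond\phi b')_{\lambda,\mu}$. So the expansion consists of the single term $\phi b\diamond_\zeta\phi b'$. ∎

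Reading Theorems 3.4 and 4.2 in the canonical bases gives the following.

**Corollary 4.3.** *Let $G$ be any $p$-group of diagram automorphisms of any Cartan datum. The structure constants of the product and of $r$ in $\underline B$ are congruent modulo $p$ to the corresponding constants for the elements of $B^G$. The same holds for the structure constants of the product in $\dot{\underline B}$ and $\dot B^G$.*

## References

[Br] M. Broué, On Scott modules and $p$-permutation modules: an approach through the Brauer morphism, Proc. Amer. Math. Soc. 93 (1985).

[FRS] J. Fuchs, U. Ray and C. Schweigert, Some automorphisms of generalized Kac–Moody algebras, J. Algebra 191 (1997).

[K1] M. Kashiwara, On crystal bases of the $q$-analogue of universal enveloping algebras, Duke Math. J. 63 (1991).

[K2] M. Kashiwara, The crystal base and Littelmann's refined Demazure character formula, Duke Math. J. 71 (1993).

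[L1] G. Lusztig, Canonical bases arising from quantized enveloping algebras, J. Amer. Math. Soc. 3 (1990).

[L2] G. Lusztig, *Introduction to Quantum Groups*, Progress in Math. 110, Birkhäuser, 1993.

[L3] G. Lusztig, Piecewise linear parametrization of canonical bases, Pure Appl. Math. Q. 7 (2011).

[MSZ1] Y. Ma, T. Shoji and Z. Zhou, Diagram automorphisms and canonical bases for quantized enveloping algebras, arXiv:2108.06673.

[MSZ2] Y. Ma, T. Shoji and Z. Zhou, Diagram automorphisms and canonical bases for quantum affine algebras, II, arXiv:2202.00844.

[NS] S. Naito and D. Sagaki, Crystal bases and diagram automorphisms, Adv. Stud. Pure Math. 40 (2004).

[SZ1] T. Shoji and Z. Zhou, Diagram automorphisms and quantum groups, arXiv:1810.04378.

[SZ2] T. Shoji and Z. Zhou, Diagram automorphisms and canonical bases for quantum affine algebras, arXiv:1910.05532.

[SZ3] T. Shoji and Z. Zhou, Elementary construction of canonical bases, foldings, and piecewise linear bijections, arXiv:2501.12568.

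[T] P. Tingley, Elementary construction of Lusztig's canonical basis, arXiv:1602.04895.
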